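\documentclass[pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Every Multipartite Quantum Correlator Can Be Simulated Exactly with Bounded Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell's theorem forbids a local classical model of all quantum correlations, and in particular the 7-sphere model proposed by Christian. We show how much classical communication removes the obstruction. For every state of $n$ systems of dimension $d$, the expectation of the product of arbitrary local $\pm1$ outcomes can be reproduced exactly with shared randomness and at most $O(nd^2\log(nd))$ broadcast bits in every run. Bounded protocols were previously available for two parties and for special multipartite states. For fixed $d$ the resulting order $n\log n$ is optimal. We also prove that for $n\geq3$ a polynomial dependence on $d$ is unavoidable: some states require $n\,d^{(n-2)/(n-1)}$ bits, up to logarithmic factors. This is exponentially larger in $d$ than the bound implied by unbounded violations of Bell inequalities. For three parties and any fixed visibility strictly between zero and one, we show that the optimal expected cost is $\sqrt d$, up to logarithmic factors.
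\end{abstract}

\maketitle

\section{Introduction}

Einstein, Podolsky and Rosen argued that the quantum description of separated systems is incomplete \cite{EPR}. Bell showed that no completion by local hidden variables can preserve its predictions \cite{Bell,CHSH}. Christian has nevertheless claimed that the correlator of any number of binary outcomes, in any entangled state, arises from local deterministic functions with values in a 7-sphere \cite[Theorem 3.1]{Christian}. That claim is false, as Gill and Lasenby have explained \cite{Gill,Lasenby}, so it cannot be strengthened as it stands. Our concern is the question that survives it: what must be added to a classical model for it to reproduce \emph{every} such correlator exactly?

The standard addition is classical communication. One bit suffices for the singlet \cite{TB}, and Regev and Toner proved that two bits suffice for every bipartite correlator in any dimension \cite{RT}. For more parties, bounded protocols have been given for equatorial measurements on the three-qubit GHZ state \cite{BG} and for states of the form $\sum_l\alpha_l|l\cdots l\rangle$ \cite{PPV}. The protocols that cover general states bound only the \emph{expected} communication \cite{BDG,CSB}. This distinction is essential. De Gois, Santos and Vieira recently proved that no bounded protocol reproduces the joint outcome distribution of two maximally entangled ququarts, even for binary measurements \cite{GSV}. Three or more parties offer no counterpart of the inner-product representation used by Regev and Toner, so a similar obstruction might have been expected for their correlators.

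In the other direction, the violation of tripartite correlation inequalities is unbounded \cite{PWPVJ}. It can reach $d^{(n-2)/2}$, up to logarithms, for $n$ parties of local dimension $d$ \cite{BV,Pisier}. Since $k$ bits increase a Bell expression by a factor of at most $2^k$ \cite{PPV}, one obtains a lower bound of order $n\log d$ bits. We know of no stronger dependence on $d$ for correlators in the literature.

We improve both sides. After fixing the model in section \ref{model}, we prove in section \ref{upper} that every finite-dimensional multipartite correlator has an exact bounded protocol, with a bound that is independent of the state and optimal in the number of parties. In section \ref{lower} we raise the lower bound from a logarithm of $d$ to a power of $d$. In section \ref{three} we show that, for three parties in the presence of noise, this power is the true one for the expected cost. Section \ref{conc} summarizes the results and what remains open. Two auxiliary lemmas are proved in the appendices.

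\section{Classical Models for Quantum Correlators}\label{model}

\subsection{Correlators and Protocols}

Let $n,d\geq2$, and let $\rho$ be a state on $(\mathbb C^d)^{\otimes n}$ known to all parties. Party $j$ privately receives a Hermitian matrix $A_j$ with $\|A_j\|\leq1$. It specifies the measurement with outcomes $\pm1$ and effects $(1\pm A_j)/2$. The expected product of the outcomes is the \emph{correlator}
\begin{equation}
{\cal E}_\rho(A_1,\dots,A_n)=\tr\,\rho\,(A_1\otimes\cdots\otimes A_n).
\end{equation}

A classical \emph{protocol} uses shared and private randomness, both independent of the settings, and all its functions are measurable. The parties broadcast bits one at a time. The shared randomness and the previous bits determine who speaks next, when to stop, and a final sign $s=\pm1$. The protocol \emph{simulates $\rho$ at visibility} $v\in(0,1]$ if
\begin{equation}
\E[s]=v\,{\cal E}_\rho(A_1,\dots,A_n)\qquad\text{for all settings}.
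\end{equation}
The visibility is $1$ unless we say otherwise. The \emph{worst-case cost} is the largest number of bits ever sent. The \emph{expected cost} is the supremum over settings of the mean number of bits.

Individual outcomes with product $s$ can be produced at no further cost: the parties share random signs with product $+1$, and the first party multiplies its sign by $s$. Conversely, individual outcomes give a public $s$ at a cost of $n$ bits. As in Ref.~\cite{RT}, the marginals need not be the quantum ones. By Ref.~\cite{GSV}, requiring this would make Theorem \ref{main} false for $d\geq4$.

We write $\|\cdot\|$ for the operator norm of a matrix or the Euclidean norm of a vector, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\subsection{Why Local Functions Alone Cannot Suffice}

For any functions ${\cal A},{\cal B}$ with values $\pm1$, the quantity
\begin{equation}
{\cal A}({\bf a},\lambda)\{{\cal B}({\bf b},\lambda)+{\cal B}({\bf b}',\lambda)\}+{\cal A}({\bf a}',\lambda)\{{\cal B}({\bf b},\lambda)-{\cal B}({\bf b}',\lambda)\}
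\end{equation}
equals $\pm2$. If the law of $\lambda$ does not depend on the settings, the corresponding sum of four correlators is at most $2$, whereas the singlet gives $2\sqrt2$ \cite{CHSH}. This argument concerns the functions of the model. It does not require the four measurements to be performed together, and it is unaffected by embedding $\{\pm1\}$ in a sphere. Indeed, the singlet measurement functions of Ref.~\cite{Christian} evaluate to ${\cal A}=\lambda$ and ${\cal B}=-\lambda$, so their correlator is $-1$ at all settings. We use no result of that paper below.

\section{Derivation of Quantum Correlators from Bounded Communication}\label{upper}

\subsection{Constructing a Coin from the Square of a Sum}

The delicate settings are those with correlator close to $\pm1$, where a probability must vanish quadratically. The following lemma supplies this behavior. It combines subtractive dithering \cite{Schuchman} with a mixture over scales, in the spirit of the mixture over frequencies in Ref.~\cite{BG}.

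\begin{lemma}\label{coin}
Suppose party $j$ holds a real number $t_j$, and $t=\sum_jt_j$ satisfies $|t|\leq1$. There is a protocol in which each party sends $\lceil\log_28n\rceil$ bits and which accepts with probability exactly $t^2/8$.
\end{lemma}

\noindent{\bf Proof}: The parties share $\sigma\in(0,1]$ with density $2\sigma$, and independent uniform variables $r_j\in[0,1)$. Party $j$ announces the residue modulo $8n$ of
\begin{equation}
q_j=\lfloor nt_j/\sigma+r_j+1/2\rfloor .
\end{equation}
Whatever $t_j$ and $\sigma$ are, the errors $q_j-r_j-nt_j/\sigma$ are independent and uniform on $(-1/2,1/2]$. Everyone can therefore compute
\begin{equation}
\frac1n\sum_j(q_j-r_j)=\frac t\sigma+e\pmod 8 ,
\end{equation}
where $|e|\leq1/2$ and $e$ has a symmetric law depending only on $n$. Accept provisionally if this residue lies in $[2,6]$.

Given $\sigma$, the acceptance probability is $f(t/\sigma)$ for a fixed even function $f\geq0$. This function vanishes on $[-1,1]$ and equals $1$ on $[5/2,11/2]$. Hence the total probability is
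\begin{equation}
\int_0^1f(t/\sigma)\,2\sigma\,d\sigma=\beta t^2,\qquad
\beta=2\int_1^\infty\frac{f(u)}{u^3}\,du\geq\frac4{25}-\frac4{121}>\frac18 .
\end{equation}
Keep a provisional acceptance with probability $1/(8\beta)$. $\square$

\subsection{The General Case of an Arbitrarily Entangled State}

\begin{theorem}\label{main}
Every state on $(\mathbb C^d)^{\otimes n}$, pure or mixed, can be simulated exactly with worst-case cost $O(nd^2\log(nd))$. The implied constant is absolute.
\end{theorem}

\noindent{\bf Proof}: Let $\psi$ be a purification of the state. Party $j$ privately draws $\tau_j$ uniformly from $[-1,1]$ and replaces $A_j$ by the unitary $U_j=\operatorname{sgn}(A_j-\tau_j)$, whose mean is $A_j$. Put
\begin{equation}
U=U_1\otimes\cdots\otimes U_n,\qquad \varphi(U)=\|U\psi-\psi\|^2=2-2\re\langle\psi|U|\psi\rangle .
\end{equation}
It suffices to accept with probability $\varphi(U)/4$, for arbitrary unitaries $U_j$, and to set $s=-1$ on acceptance and $s=+1$ otherwise. We shall write $\varphi(U)$ as the mean of a sum of three nonnegative terms, each of which can be sampled.

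\subsubsection{Choosing a Common Reference Setting}

Let $\eta=10^{-3}(nd)^{-2}$. By comparison of volumes, the unitary group has an $\eta$-net in operator norm with at most $(3/\eta)^{2d^2}$ points. Party $j$ announces a net point $C_j$ with $\|U_j-C_j\|\leq\eta$. Since $\varphi(-C)=4-\varphi(C)$, we may assume $\varphi(C)\leq2$. Otherwise we replace $U_1,C_1$ by $-U_1,-C_1$ and reverse the final sign.

Let $V=\bigotimes_jV_j$ minimize $\varphi$ over all unitaries with $\|V_j-C_j\|\leq\eta$. One minimizer is agreed in advance for each of the finitely many possible announcements. Party $j$ writes
\begin{equation}
U_j=V_je^{iX_j},\qquad X_j=X_j^\dagger,\qquad\|X_j\|\leq2\arcsin\eta\leq3\eta .
\end{equation}
Regard $X_j$ as acting on the $j$th factor, and define
\begin{equation}
X=\sum_jX_j,\qquad y_j=X_j\psi,\qquad y=\sum_jy_j,\qquad w=\psi-V^\dagger\psi,\qquad G=\int_0^1e^{i\tau X}d\tau .
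\end{equation}
The vector $w$ is public, with $\|w\|^2=\varphi(V)\leq2$, and $y_j$ is known to party $j$. Because $U=Ve^{iX}$ and $e^{iX}-1=iGX$, we have the exact identity
\begin{equation}\label{expand}
\varphi(U)=\|w+iGy\|^2=\|w\|^2+\sum_j\ell_j+2\re\langle w,i(G-1)y\rangle+\langle y,G^\dagger Gy\rangle ,
\end{equation}
where $\ell_j=2\re\langle w,iy_j\rangle$ is known to party $j$.

The number $\ell_j$ is the derivative at $t=0$ of $\varphi(Ve^{itX_j})$. By Lemma \ref{convex}, the path $V_je^{itX_j}$ stays within distance $\eta$ of $C_j$ for $0\leq t\leq1$. Minimality of $V$ therefore gives the lower bound in
\begin{equation}\label{ell}
0\leq\ell_j\leq9\eta ,
\end{equation}
and the upper bound follows from the Cauchy--Schwarz inequality.

\subsubsection{Replacing the Nonlinear Factor by a Public Matrix}

The parties share a uniform $\tau\in[0,1]$. The real and imaginary parts of the entries of $e^{i\tau X_j}-1$ lie in $[-3\eta,3\eta]$. Party $j$ rounds each of these $2d^2$ numbers randomly to $\pm3\eta$, preserving its mean, and announces the resulting matrix $Z_j$. Then $\|Z_j\|\leq\|Z_j\|_2\leq5\eta d$. The roundings of different parties are independent given $\tau$, so the public matrix $\Gamma=\bigotimes_j(1+Z_j)$ satisfies
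\begin{equation}
\E\,\Gamma=G,\qquad\|\Gamma-1\|\leq e^{5\eta nd}-1\leq\delta:=10\eta nd=\frac1{100\,nd}.
\end{equation}
Repeat this step independently to obtain $\Gamma'$, and put $H=(\Gamma^\dagger\Gamma'+\Gamma'^\dagger\Gamma)/2$. Then $\E H=G^\dagger G$ and $\|H-1\|\leq3\delta$. In particular $1/2\leq H\leq2$.

By Eq.~(\ref{expand}), $\varphi(U)$ is the mean of
\begin{equation}
F=\|w\|^2+\sum_j\ell_j+2\re\langle w,i(\Gamma-1)y\rangle+\langle y,Hy\rangle .
\end{equation}
To complete the square, define
\begin{equation}
b=H^{-1/2}\{i(\Gamma-1)\}^\dagger w,\qquad \kappa=\|w\|^2-\|b\|^2,\qquad z_j=\frac bn+H^{1/2}y_j,\qquad z=\sum_jz_j .
\end{equation}
Then
\begin{equation}\label{threeterms}
F=\kappa+\sum_j\ell_j+\|z\|^2 .
\end{equation}
Since $\|b\|\leq\sqrt2\,\delta\|w\|$, the public number $\kappa$ lies in $[0,2]$. The vector $z_j$ is known to party $j$, and $\|z\|\leq2\delta+3\sqrt2\,n\eta\leq3\delta$.

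\subsubsection{Sampling the Three Terms}

All the $z_j$ lie in a public real vector space, spanned by $b$ and the vectors $H^{1/2}Y\psi$ with $Y$ Hermitian on a single factor. Pad it, if necessary, to dimension $D=nd^2+1$, and use the inner product $\re\langle\cdot,\cdot\rangle$. The parties choose a shared uniform index $m$ in an orthonormal basis and apply Lemma \ref{coin} to $t_j=\sqrt{8D}\,(z_j)_m$. This is allowed because $\sqrt{8D}\cdot3\delta<1$. Averaged over $m$, the acceptance probability is $\|z\|^2$.

Shared randomness now selects one of three branches.
\begin{itemize}
\item With probability $1/2$, accept with probability $\kappa/2$.
\item With probability $1/4$, choose $j$ uniformly and let party $j$ announce acceptance with probability $n\ell_j$. This lies in $[0,1]$ by Eq.~(\ref{ell}).
\item With probability $1/4$, run the procedure just described.
\end{itemize}
By Eq.~(\ref{threeterms}) the acceptance probability is $F/4$, whose mean is $\varphi(U)/4$. No party sends more than
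\begin{equation}
\lceil2d^2\log_2(3/\eta)\rceil+4d^2+\lceil\log_28n\rceil
\end{equation}
bits. $\square$

\subsection{Optimality in the Number of Parties}

\begin{corollary}\label{nlogn}
For each fixed $d\geq2$, the worst-case cost of simulating the hardest $n$-party state is $\Theta(n\log n)$.
\end{corollary}

\noindent{\bf Proof}: The upper bound is Theorem \ref{main}. The lower bound is the argument of Ref.~\cite{BCT}, which needs only the correlator. Let $q>\log_2n$, and let party $j$ hold an integer $x_j$ modulo $2^q$, with the promise that $\sum_jx_j$ is $0$ or $2^{q-1}$ modulo $2^q$. Deciding which requires $n\log_2n-O(n)$ broadcast bits deterministically \cite{BDHT}. Equatorial measurements on the GHZ state at angles $2\pi x_j/2^q$ have correlator $+1$ in the first case and $-1$ in the second. An exact simulation thus decides the problem almost surely. As there are finitely many inputs, its randomness can be fixed. $\square$

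\section{Derivation of Lower Bounds in the Local Dimension}\label{lower}

\subsection{How Well a Transcript Can Predict a Multilinear Form}

Give the parties independent standard Gaussian vectors $x_1,\dots,x_n\in\mathbb R^D$. Let $T$ be a real $n$-linear form, and let $\|T\|$ be its maximum on unit vectors. We show that $k$ bits achieve a correlation with $T$ of order at most $\|T\|\,k^{(n-1)/2}$.

For $n=2$ this is known from work on the Gap-Hamming problem and correlation estimation \cite{CR,HLPS,GSTW}. We take the martingale viewpoint from Girish, Sinha, Tal and Wu \cite{GSTW}, who control conditional covariances by adding messages to the protocol. Here a matrix potential does that work, for any number of parties.

\begin{lemma}\label{potential}
Consider a deterministic protocol of bounded length on these inputs. Let $a_j$ be the conditional mean of $x_j$ given the final transcript, and let $e^{-h}$ be the probability of that transcript. Then
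\begin{equation}\label{potbound}
\E\,T(a_1,\dots,a_n)^2\leq4n\|T\|^2\;\E\Big(\frac{4h}{n-1}\Big)^{n-1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof}: Consider any partial transcript of positive probability $e^{-h}$. Conditionally on it the inputs remain independent, and $x_j$ is a Gaussian restricted to a set of measure $e^{-h_j}$, where $\sum_jh_j=h$. Let $a_j$ and $\Sigma_j$ be its mean and covariance. Define the positive semidefinite matrices
\begin{equation}
M_j=a_ja_j^{\sf T}+(\Sigma_j-1)^2(1+\Sigma_j)^{-1},\qquad P_j=4-4(1+\Sigma_j)^{-1}\leq4 .
\end{equation}
They have two useful properties.

First, the conditional law of $x_j$ has relative entropy $h_j$ with respect to the standard Gaussian. Gaussians maximize entropy at given covariance, so
\begin{equation}
2h_j\geq\|a_j\|^2+\sum_\mu(\mu-1-\ln\mu),
\end{equation}
where $\mu$ runs over the eigenvalues of $\Sigma_j$. Since $\mu-1-\ln\mu=\int_1^\mu(t-1)\,dt/t\geq(\mu-1)^2/(2+2\mu)$, we obtain
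\begin{equation}\label{trace}
\tr M_j\leq4h_j .
\end{equation}

Second, $M_j+P_j=1+a_ja_j^{\sf T}+\Sigma_j$ is the conditional mean of $1+x_jx_j^{\sf T}$, and hence a martingale. When party $j$ speaks, only the matrices with index $j$ change. Denote their new values by primes. The law of total covariance gives $\E\Sigma_j'\leq\Sigma_j$. Matrix inversion is operator convex and order reversing on positive definite matrices, so $\E P_j'\leq P_j$. Consequently
\begin{equation}\label{drift}
\Delta:=\E M_j'-M_j=P_j-\E P_j'\geq0 .
\end{equation}

Identify $T$ with its coefficient tensor and put $Q(N_1,\dots,N_n)=\langle T,(N_1\otimes\cdots\otimes N_n)T\rangle$. This form is multilinear, and it is nonnegative and increasing on positive semidefinite arguments. For such arguments with $N_i\leq4$,
\begin{equation}\label{slot}
Q(N_1,\dots,N_n)\leq4\|T\|^2\prod_{l\neq i}\tr N_l .
\end{equation}
To see this, replace $N_i$ by $4$ and diagonalize the other matrices. Contracting $T$ with $n-1$ unit vectors leaves a vector of norm at most $\|T\|$.

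Write $Q_0=Q(M_1,\dots,M_n)$, and let $Q_i$ be the same expression with $P_i$ in place of $M_i$. We claim that
\begin{equation}
\Phi=Q_0+\sum_{i=1}^n\Big(Q_i-4\|T\|^2\prod_{l\neq i}\tr M_l\Big)
\end{equation}
is a supermartingale. Suppose party $j$ speaks. By Eq.~(\ref{drift}), $Q_0+Q_j$ has zero expected change, and the product with $i=j$ does not change. For $i\neq j$, the expected change of $Q_i$ is obtained by putting $\Delta$ in slot $j$. By Eq.~(\ref{slot}) it is at most $4\|T\|^2\tr\Delta\prod_{l\neq i,j}\tr M_l$. This is exactly the expected change of the term subtracted from $Q_i$, which proves the claim.

Initially every $M_j$ vanishes, so $\Phi=0$. At the end, $Q_i\geq0$ and $Q_0\geq T(a_1,\dots,a_n)^2$. Therefore
\begin{equation}
\E\,T(a_1,\dots,a_n)^2\leq4\|T\|^2\sum_i\E\prod_{l\neq i}\tr M_l .
\end{equation}
Eq.~(\ref{trace}) and the inequality of arithmetic and geometric means finish the proof. $\square$

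\begin{corollary}\label{growth}
A randomized protocol of worst-case cost $k$ satisfies
\begin{equation}\label{worst}
|\E[s\,T(x_1,\dots,x_n)]|\leq2\sqrt n\,\|T\|\Big(\frac{4(k+n)}{n-1}\Big)^{(n-1)/2}.
\end{equation}
For $n=3$, a protocol of expected cost $k$ satisfies
\begin{equation}\label{avg}
|\E[s\,T(x_1,x_2,x_3)]|\leq400\,\|T\|\,(k+1).
\end{equation}
\end{corollary}

\noindent{\bf Proof}: Fix all the randomness of the protocol, and average over it at the end. Conditional independence gives $\E[s\,T(x)]=\E[s\,T(a)]$. Let $L$ be the length of the transcript. Kraft's inequality gives $\Pr(h>L\ln2+u)\leq e^{-u}$ for $u\geq0$. Hence, for integers $q\geq1$,
\begin{equation}\label{kraft}
(\E h^q)^{1/q}\leq(\E L^q)^{1/q}+q .
\end{equation}
With $q=n-1$, Lemma \ref{potential} and the Cauchy--Schwarz inequality give Eq.~(\ref{worst}).

Now let $n=3$ and $\|T\|=1$. For protocols of bounded length, Eqs.~(\ref{potbound}) and (\ref{kraft}) give $\E\,T(a)^2\leq96(\E L^2+4)$. Apply this to the given protocol stopped after $\lfloor u\rfloor$ bits, which agrees with it whenever $L\leq u$. Chebyshev's inequality yields
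\begin{equation}
\Pr(|T(a)|>u)\leq\Pr(L>u)+\frac{96}{u^2}\big(\E\min(L,u)^2+4\big).
\end{equation}
Integrate over $u\geq1$, using $\int_0^\infty\min(L,u)^2u^{-2}du=2L$. The result is $\E|T(a)|\leq385+193\,\E L$. $\square$

\subsection{States that Require Polynomially Many Bits}

\begin{theorem}\label{low}
There is an absolute constant $c>0$ with the following property. For all $n\geq3$ and $d\geq2$ there is a pure state on $(\mathbb C^d)^{\otimes n}$ whose simulation at visibility $v$ requires a worst-case cost $k$ with
\begin{equation}\label{lowbound}
k+n\geq c\,n\left(\frac{v^2\,d^{\,n-2}}{(\log_22d)^n}\right)^{1/(n-1)}.
\end{equation}
For $n=3$ the same bound holds for the expected cost.
\end{theorem}

\noindent{\bf Proof}: Put $J=\log_22d$. Lemma \ref{tensor} provides a unit vector $\psi$ and a Hermitian matrix $R$ such that
\begin{equation}\label{Rprop}
\langle\psi|R|\psi\rangle\geq\frac12,\qquad
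|\tr R(B_1\otimes\cdots\otimes B_n)|\leq Cn^2(2J)^{n/2}d^{1-n}\prod_j\|B_j\|_2
\end{equation}
for all Hermitian $B_j$, where $C$ is absolute. We show that $\psi$ is the required state.

Let $x_1,\dots,x_n$ be independent standard Gaussians in the space of Hermitian $d\times d$ matrices, with inner product $\tr(AB)$. Such a matrix $x$ has $\E\|x\|=O(\sqrt d)$ \cite{Vershynin}. Thus $\Pr(\|x\|>K\sqrt d)\leq1/12$ for an absolute constant $K$. Let $\theta(x)$ be the indicator of $\|x\|\leq K\sqrt d$, and give party $j$ the setting
\begin{equation}
A_j=\frac{\theta(x_j)\,x_j}{K\sqrt d}.
\end{equation}

To undo the truncation, consider the symmetric linear map $\Lambda(B)=\E[\theta(x)\tr(Bx)\,x]$. Since $\E\{\tr(Bx)\}^4=3\|B\|_2^4$, the Cauchy--Schwarz inequality gives
\begin{equation}
\tr\{B\Lambda(B)\}\geq\big(1-\sqrt{3/12}\,\big)\|B\|_2^2=\tfrac12\|B\|_2^2 .
\end{equation}
So $\Lambda$ is invertible and its inverse has norm at most $2$. Define
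\begin{equation}
T(x_1,\dots,x_n)=\tr R\,(\Lambda^{-1}x_1\otimes\cdots\otimes\Lambda^{-1}x_n).
\end{equation}
By Eq.~(\ref{Rprop}), $\|T\|\leq2^nCn^2(2J)^{n/2}d^{1-n}$.

For every Hermitian $B$ we have $\E[\tr(B\,\Lambda^{-1}x)\,\theta(x)\,x]=B$. Expanding $R$ in product matrices therefore gives $\E[T(x)\bigotimes_jA_j]=(K\sqrt d)^{-n}R$. Any simulation of $\psi$ at visibility $v$ must then satisfy
\begin{equation}
\E[s\,T(x)]=v\,(K\sqrt d)^{-n}\langle\psi|R|\psi\rangle\geq\frac v2\,(K\sqrt d)^{-n}.
\end{equation}
Comparison with Eq.~(\ref{worst}) yields, for an absolute constant $C_1$,
\begin{equation}
\Big(\frac{k+n}{n-1}\Big)^{(n-1)/2}\geq C_1^{-n}\,v\,d^{(n-2)/2}J^{-n/2}.
\end{equation}
This is Eq.~(\ref{lowbound}). For the expected cost at $n=3$, use Eq.~(\ref{avg}) instead. $\square$

\section{The Special Case of Three Parties}\label{three}

For three parties, Theorem \ref{low} demands $\Omega(v\sqrt d/\log^{3/2}d)$ bits on average as $d\to\infty$. We now match the exponent. The protocol uses random linear sketches, and its balance at $\sqrt d$ bits is reminiscent of Raz's protocol for the vector-in-subspace problem \cite{Raz}.

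\begin{theorem}\label{tight}
Fix $v\in(0,1)$. Every state on $(\mathbb C^d)^{\otimes3}$ can be simulated exactly at visibility $v$ with expected cost $O_v(\sqrt d\,\log^4d)$.
\end{theorem}

\noindent{\bf Proof}: We first reduce to finitely many settings. Choose $\gamma>0$ with $v(1+\gamma)^3<1$. Each party privately rounds the $d^2$ real coordinates of its observable to a grid, without bias and with error at most $\gamma$ in operator norm. It then divides by $1+\gamma$. By multilinearity it suffices to simulate these rounded settings at visibility $v(1+\gamma)^3$, which we rename $v$. A setting can now be announced in full with $O_v(d^2\log d)$ bits.

Call the parties Alice, Bob and Charlie, their settings $A,B,C$, and the correlator ${\cal E}$. Put $\epsilon=(1-v)/(4d^2)$.

\emph{Reduction to a bilinear expression.} Purify the state, and write its Schmidt decomposition across Charlie's system as $\sum_l\sqrt{p_l}\,\chi_l\otimes e_l$, with $p_1\geq p_2\geq\dots>0$. With $C_{ml}=\langle e_m|C|e_l\rangle$,
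\begin{equation}
{\cal E}=\sum_{m,l}\sqrt{p_mp_l}\;C_{ml}\,\langle A\chi_m,B\chi_l\rangle .
\end{equation}
The terms $(m,l)$ and $(l,m)$ are complex conjugates. Let the parties share an index $l$ drawn with probability $p_l$.
\begin{itemize}
\item Charlie forms the vector $u$ with $u_m=0$ for $m<l$, $u_l=C_{ll}$, and $u_m=2\sqrt{p_m/p_l}\;\overline{C_{ml}}$ for $m>l$. It has $\|u\|\leq2$.
\item Bob forms $\beta=B\chi_l$, with $\|\beta\|\leq1$.
\item Alice forms the linear contraction $\alpha:u'\mapsto\sum_mu'_mA\chi_m$.
\end{itemize}
Regard all spaces as real, with the real part of the inner product. Then ${\cal E}=\E_l\langle\alpha u,\beta\rangle$ and $\|\alpha\|_2^2\leq2d$. All dimensions are polynomial in $d$.

\emph{An estimate with small bias.} Using independent shared vectors $\xi_i,\zeta_i$ of uniform signs, define
\begin{equation}
\hat u=\frac1N\sum_{i=1}^N\langle\xi_i,u\rangle\xi_i,\qquad
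\hat\beta=\frac1N\sum_{i=1}^N\langle\zeta_i,\beta\rangle\zeta_i,\qquad Z=\langle\alpha\hat u,\hat\beta\rangle .
\end{equation}
Given $l$, the vectors $\hat u$ and $\hat\beta$ are independent and unbiased. The bound $\E\langle\xi,f\rangle^4\leq3\|f\|^4$ shows that their covariance matrices are at most $12/N$ and $3/N$ times the identity. Hence $Z$ has conditional mean $\mu=\langle\alpha u,\beta\rangle\in[-2,2]$ and conditional variance
\begin{equation}
\sigma^2\leq\frac{24}N+\frac{72\,d}{N^2}.
\end{equation}

As $Z$ is a polynomial of degree at most four in independent signs, hypercontractivity gives $\E|Z-\mu|^q\leq\{(q-1)^2\sigma\}^q$ for $q\geq2$ \cite[Theorem 9.21]{OD}. Take $q=\lceil\log_2(1/\epsilon)\rceil$ and $N=O_v(\sqrt d\log^2d)$ so large that $q^2\sigma\leq1/2$. Clipping $Z$ to $[-3,3]$ alters it only when $|Z-\mu|>1$, and then by at most $|Z-\mu|$. It therefore changes the mean by at most $\E|Z-\mu|^q\leq\epsilon$.

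Charlie and Bob announce the $2N$ coefficients. These are polynomially bounded, so $O_v(\log d)$ bits for each suffice to let Alice compute $Z$ within $\epsilon$. After clipping, she holds a variable in $[-3,3]$ whose mean is within $2\epsilon$ of ${\cal E}$.

Repeat this independently $O_v(\log d)$ times, with a fresh $l$ each time, and let $\bar Z$ be the average. By Hoeffding's inequality, $|\bar Z-{\cal E}|\leq1-v$ except with probability $\epsilon$. On that event $|v\bar Z|\leq v(2-v)\leq1$. Alice clips $v\bar Z$ to $[-1,1]$ and announces a random sign with this mean. The mean ${\cal F}(A,B,C)$ of her sign satisfies
\begin{equation}\label{bias}
|{\cal F}-v{\cal E}|\leq4\epsilon=(1-v)/d^2 ,
\end{equation}
and $O_v(\sqrt d\log^4d)$ bits have been sent.

\emph{Removing the bias.} Run this procedure with probability $1-d^{-2}$. Otherwise all parties announce their settings, which determine both ${\cal E}$ and ${\cal F}$, and generate a sign with mean
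\begin{equation}
v{\cal E}+(d^2-1)(v{\cal E}-{\cal F}).
\end{equation}
By Eq.~(\ref{bias}) this lies in $[-1,1]$. The overall mean is exactly $v{\cal E}$, and the second branch adds only $O_v(\log d)$ to the expected cost. $\square$

\section{Concluding Remarks}\label{conc}

No local model reproduces all quantum correlators, but a classical model with a bounded amount of communication does so in every finite dimension and for any number of parties. If $k(n,d)$ is the worst-case cost of the hardest state, then for $n\geq3$
\begin{equation}
c\,\frac{n\,d^{(n-2)/(n-1)}}{(\log_22d)^{n/(n-1)}}-n\;\leq\;k(n,d)\;\leq\;C\,n\,d^2\log(nd),
\end{equation}
with absolute constants, and $k(n,d)=\Theta(n\log n)$ for fixed $d$. Thus the cost is constant for two parties \cite{RT} and polynomial in the dimension from three parties onward. For three parties at any fixed visibility in $(0,1)$, the expected cost of the hardest state is
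\begin{equation}
d^{1/2+o(1)} .
\end{equation}

Two gaps remain. We have not determined the exponent of $d$ in the worst-case cost, which lies between $(n-2)/(n-1)$ and $2$. Nor does Theorem \ref{tight} cover visibility one, because its last step needs room to correct the bias.

\appendix

\section{Small Balls of Unitaries Contain Their Geodesics}

Convexity properties of this kind are known \cite{ALR}. We give a direct proof of the one we use.

\begin{lemma}\label{convex}
Let $C,V$ be unitary, $X$ Hermitian, $\eta\leq1/4$ and $\|X\|\leq3\eta$. If $\|Ve^{itX}-C\|\leq\eta$ for $t=0$ and $t=1$, then the same holds for all $t\in[0,1]$.
\end{lemma}

\noindent{\bf Proof}: We may take $C=1$. Put $W_t=Ve^{itX}$, so that $\|W_t-1\|\leq4\eta\leq1$. Suppose the maximum of $\|W_t-1\|$ exceeds $\eta$. It is then attained at an interior point $t_0$, on a unit eigenvector $u$ of $W_{t_0}$ with eigenvalue $e^{i\vartheta}$, and $\cos\vartheta\geq1/2$. The function $f(t)=\|(W_t-1)u\|^2$ has a maximum at $t_0$, while
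\begin{equation}
f''(t_0)=2\re\langle u,W_{t_0}X^2u\rangle=2\cos\vartheta\,\|Xu\|^2 .
\end{equation}
Hence $Xu=0$ and $f$ is constant. This contradicts $f(0)\leq\eta^2<f(t_0)$. $\square$

\section{A Random Operator that Is Small on Product Observables}

The following estimate is a variant of those of Bri\"et and Vidick \cite{BV} and Pisier \cite{Pisier}, whose method we follow. We include the proof because we need the dependence on $n$.

\begin{lemma}\label{tensor}
For all $n\geq3$ and $d\geq2$ there are a unit vector $\psi$ and a Hermitian matrix $R$ satisfying Eq.~(\ref{Rprop}).
\end{lemma}

\noindent{\bf Proof}: Let $g,g'$ be independent standard complex Gaussian vectors in $(\mathbb C^d)^{\otimes n}$. For $1\leq r\leq d$, let ${\cal S}_r$ be the set of complex $d\times d$ matrices of rank at most $r$ and operator norm at most $r^{-1/2}$. Put
\begin{equation}
m(r_1,\dots,r_n)=\sup_{B_j\in{\cal S}_{r_j}}|\langle g'|B_1\otimes\cdots\otimes B_n|g\rangle| .
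\end{equation}
We show that, with probability at least $3/4$, all these numbers are at most $Cn^2d$.

Let $r_1$ be the largest rank, and suppose $r_1>r':=r_2\cdots r_n$. With $B_2,\dots,B_n$ fixed, the form equals $\tr(B_1N)$ for a matrix $N$ of rank at most $r'$. Its modulus is at most $\|N\|_1/\sqrt{r'}$, where $\|\cdot\|_1$ is the trace norm, and this value is attained on ${\cal S}_{r'}$. So replacing $r_1$ by $r'$ does not decrease $m$. We may therefore assume that $r=\max_jr_j$ satisfies $r^2\leq\prod_jr_j$.

Write $B_j=r_j^{-1/2}Y_jZ_j^\dagger$, where $Y_j,Z_j$ are $d\times r_j$ contractions. The form is real multilinear in these $2n$ matrices. Restricting each to a $(1/4n)$-net in operator norm loses at most a factor of $2$. The total number of net points is at most $(1+8n)^{4ndr}$.

At each net point, $B=\bigotimes_jB_j$ has $\|B\|_2\leq1$ and $\|B\|\leq1/r$. In its singular bases, $\langle g'|B|g\rangle$ is a weighted sum of independent centered subexponential variables. Bernstein's inequality \cite{Vershynin} gives
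\begin{equation}
\Pr\big(|\langle g'|B|g\rangle|>C_2(\sqrt t+t/r)\big)\leq4e^{-t}
\end{equation}
with $C_2$ absolute. Take $t$ to be a large absolute multiple of $n^2dr$. Since $r\leq d$, the threshold is $O(n^2d)$. A union bound over the net points and the at most $d^n$ rank patterns proves the assertion.

Now let $B$ be any $d\times d$ matrix with $\|B\|_2\leq1$ and singular values $s_1\geq s_2\geq\cdots$. Grouping the indices into blocks $[2^q,2^{q+1})$ gives $B=\sum_qc_qB^{(q)}$, with $B^{(q)}\in{\cal S}_{2^q}$ and $c_q=2^{q/2}s_{2^q}$. There are at most $J$ blocks and $\sum_qc_q^2\leq2$, so $\sum_qc_q\leq\sqrt{2J}$. Consequently
\begin{equation}\label{final}
|\langle g'|B_1\otimes\cdots\otimes B_n|g\rangle|\leq Cn^2d\,(2J)^{n/2}\prod_j\|B_j\|_2
\end{equation}
for all $B_j$.

By Chebyshev's inequality and $d^n\geq8$, each of $\|g\|^2$ and $\|g'\|^2$ is below $d^n/4$ with probability at most $2/9$. As $1/4+4/9<1$, there is an outcome for which Eq.~(\ref{final}) holds and both are at least $d^n/4$. Normalize these vectors, and adjust a phase so that $\langle g|g'\rangle\geq0$. Set
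\begin{equation}
R=\tfrac12\big(|g\rangle\langle g'|+|g'\rangle\langle g|\big),\qquad\psi=\frac{g+g'}{\|g+g'\|}.
\end{equation}
Then $\langle\psi|R|\psi\rangle=(1+\langle g|g'\rangle)/2\geq1/2$. Also $\tr(RB)=\re\langle g'|B|g\rangle$ for Hermitian $B$, which gives the second part of Eq.~(\ref{Rprop}) after enlarging $C$. $\square$

\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. {\bf 47}, 777 (1935).
\bibitem{Bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
\bibitem{Christian} J. Christian, {\it Quantum correlations are weaved by the spinors of the Euclidean primitives}, arXiv:1806.02392.
\bibitem{Gill} R. D. Gill, {\it Comment on ``Quantum correlations are weaved by the spinors of the Euclidean primitives''}, arXiv:2106.03169. See also Christian's response, arXiv:2211.09867.
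\bibitem{Lasenby} A. N. Lasenby, {\it A 1d up approach to conformal geometric algebra: applications in line fitting and quantum mechanics}, Adv. Appl. Clifford Algebras {\bf 30}, 22 (2020).
\bibitem{TB} B. F. Toner and D. Bacon, Phys. Rev. Lett. {\bf 91}, 187904 (2003).
\bibitem{RT} O. Regev and B. Toner, {\it Simulating quantum correlations with finite communication}, arXiv:0708.0827.
\bibitem{BG} C. Branciard and N. Gisin, {\it Quantifying the nonlocality of GHZ quantum correlations by a bounded communication simulation protocol}, arXiv:1102.0330.
\bibitem{PPV} C. Palazuelos, D. P\'erez-Garc\'ia, and I. Villanueva, {\it Tripartite probability distributions and communication complexity}, arXiv:1006.5318.
\bibitem{BDG} G. Brassard, L. Devroye, and C. Gravel, {\it Remote sampling with applications to general entanglement simulation}, arXiv:1807.06649.
\bibitem{CSB} R. Castellano, P. Sekatski, and N. Brunner, {\it The cost of classically simulating quantum communication is as high as it could be}, arXiv:2610.19060.
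\bibitem{GSV} C. de Gois, T. S. R. Santos, and C. Vieira, {\it Quantum communication and Bell nonlocality require infinite classical communication to simulate}, arXiv:2609.04182.
\bibitem{PWPVJ} D. P\'erez-Garc\'ia, M. M. Wolf, C. Palazuelos, I. Villanueva, and M. Junge, Commun. Math. Phys. {\bf 279}, 455 (2008).
\bibitem{BV} J. Bri\"et and T. Vidick, {\it Explicit lower and upper bounds on the entangled value of multiplayer XOR games}, arXiv:1108.5647.
\bibitem{Pisier} G. Pisier, {\it Tripartite Bell inequality, random matrices and trilinear forms}, arXiv:1203.2509.
\bibitem{Schuchman} L. Schuchman, IEEE Trans. Commun. Technol. {\bf 12}, 162 (1964).
\bibitem{BCT} A. Broadbent, P. R. Chouha, and A. Tapp, {\it The GHZ state in secret sharing and entanglement simulation}, arXiv:0810.0259.
\bibitem{BDHT} H. Buhrman, W. van Dam, P. H{\o}yer, and A. Tapp, {\it Multiparty quantum communication complexity}, arXiv:quant-ph/9710054.
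\bibitem{CR} A. Chakrabarti and O. Regev, SIAM J. Comput. {\bf 41}, 1299 (2012).
\bibitem{HLPS} U. Hadar, J. Liu, Y. Polyanskiy, and O. Shayevitz, {\it Communication complexity of estimating correlations}, Proc. 51st STOC (2019).
\bibitem{GSTW} U. Girish, M. Sinha, A. Tal, and K. Wu, {\it Fourier growth of communication protocols for XOR functions}, arXiv:2307.13926.
\bibitem{Vershynin} R. Vershynin, {\it High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{Raz} R. Raz, {\it Exponential separation of quantum and classical communication complexity}, Proc. 31st STOC (1999).
\bibitem{OD} R. O'Donnell, {\it Analysis of Boolean Functions} (Cambridge University Press, 2014).
\bibitem{ALR} E. Andruchow, G. Larotonda, and L. Recht, Trans. Amer. Math. Soc. {\bf 362}, 319 (2010).
\end{thebibliography}

\end{document}
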